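# A three-dimensional lattice gas with arbitrarily low viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a three-dimensional lattice gas that obeys detailed balance and whose shear viscosity can be made arbitrarily small. The gas lives on the face-centered hypercubic lattice and admits up to $N$ particles per direction. Its collisions almost exactly reverse the stress, and its bit-fields receive occasional random shifts. The Boltzmann viscosity is of order $1/N$, which is the best order allowed by semi-detailed balance. We then bound the viscosity of the many-body dynamics itself, with no closure approximation. At half filling it lies between $1/N$ and $21/N$ for all $N\ge1000$. At any other fixed density it is of order $N^{-1/2}$, so the Reynolds coefficient is unbounded.

## I. Introduction

A lattice gas replaces a fluid by particles that hop between lattice sites and collide according to a local rule [1,2]. Mass and momentum are conserved without roundoff, and under semi-detailed balance the method is unconditionally stable. Its chief drawback is a large viscosity, which limits both the attainable Reynolds number and the accuracy of slow flows in narrow channels.

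In three dimensions most work has used the face-centered hypercubic (FCHC) lattice [3]. Hénon [4] expressed the viscosity in terms of the collision rule and showed how to minimize it, and Somers and Rem [5] compressed the resulting tables. Adler, Boghosian, Flekkøy, Margolus and Rothman [6] factored the collision into 16-bit lookups for the CAM-8 machine and reached $\nu=0.095$. Fully optimized Boolean tables reach a few hundredths. Dubrulle et al. [7] lowered the predicted viscosity further by abandoning semi-detailed balance, but the measured values did not fall as far. Boghosian et al. [8] allowed several particles per direction.

The closest work to ours is that of Seekins and Wagner [9], which builds on [10]. In a one-dimensional integer gas they replace the stress by a *mirror state*, obtained by reflecting its cumulative distribution. (Such reflections are also used in Monte Carlo overrelaxation [11].) With $10^4$ particles per site they measure a viscosity of roughly $0.001$ at early times but roughly $0.02$ at late times, and they attribute the difference to correlations. They leave open both the extension to higher dimensions and the effect of those correlations.

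Correlations are the central difficulty, because Hénon's formula neglects them. They have been treated by diagrammatic resummation [12]. For continuous-time gases with exclusion stirring the exact viscosity is known to be finite [13,14], but those results do not make it small.

In this paper we give a three-dimensional mirror rule and prove that the exact viscosity tends to zero as the channel capacity $N$ grows. With one 16-bit integer per direction, it is at most $3.3\times10^{-4}$ at half filling. To our knowledge this is the first proof that a lattice gas with semi-detailed balance can have arbitrarily small viscosity when all correlations are retained. The price is a larger state per site and a small random perturbation of the propagation step.

Section II describes the model. Section III determines the optimal order of the Boltzmann viscosity. Section IV bounds the error of the Boltzmann approximation for a general rule and applies the bound to ours. All results are analytical, and no simulations are reported.

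## II. The layered FCHC lattice gas

### A. Description of the lattice

The 24 velocities $\mathbf c_i$ are the permutations of $(\pm1,\pm1,0,0)$. They satisfy

$$\sum_i c_{i\alpha}c_{i\beta}=12\delta_{\alpha\beta},\qquad \sum_i c_{i\alpha}c_{i\beta}c_{i\gamma}c_{i\delta}=4(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}).$$

As in [6], we divide them into three groups:

- $A$: $(\pm1,0,0,\pm1)$ and $(0,\pm1,\pm1,0)$;
- $B$: $(0,\pm1,0,\pm1)$ and $(\pm1,0,\pm1,0)$;
- $C$: $(0,0,\pm1,\pm1)$ and $(\pm1,\pm1,0,0)$.

Each group consists of four mutually perpendicular pairs of opposite vectors. The space $\mathbb R^{24}$ of functions of the velocity splits into three orthogonal parts.

1. The *conserved* part is spanned by $1$ and the four components $c_{i\alpha}$.
2. The *stress* part $\mathcal S$ consists of the functions $\mathbf c_i\cdot Q\mathbf c_i$ with $Q$ symmetric and traceless. These are the even functions that sum to zero on each group. To obtain an orthogonal basis, choose a group, put $v_i=1$ on two of its pairs and $v_i=-1$ on the other two, and put $v_i=0$ elsewhere. Up to sign this gives nine vectors $v$, each with $|v|^2=8$.
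3. The *ghost* part is spanned by the ten integer vectors $w=\psi(1_A-1_B)$ and $w=\psi(1_B-1_C)$, where $\psi$ is $1$ or a component of $\mathbf c_i$.

Let $\mathcal G$ be the group of 1152 isometries of the velocity set. Under signed permutations of the coordinates, the diagonal and off-diagonal matrices $Q$ form two inequivalent, absolutely irreducible representations. The remaining isometries mix them. Hence $\mathcal S$ is absolutely irreducible, and every invariant quadratic form on it is a multiple of the squared norm. The other even functions span only three dimensions, so any linear map of $\mathbb R^{24}$ commuting with $\mathcal G$ acts on $\mathcal S$ as a scalar.

### B. Microdynamics

Each site of $\mathbb Z^3$ carries $N$ *layers* of 24 bits. We write $\eta_a$ for the bit in channel $a=(i,\ell)$, put $\mathbf c_a=\mathbf c_i$, and let $n_i=\sum_\ell\eta_{(i,\ell)}$. In equilibrium the bits are independent with mean $d$. We use the abbreviations

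$$\chi=d(1-d),\qquad \theta=1-2d,\qquad \kappa=\frac{|\theta|}{\sqrt N}+\frac1N .$$

The symbol $\|\cdot\|$ denotes the equilibrium root-mean-square norm. Constants in $O(\cdot)$ are uniform for $d$ in compact subsets of $(0,1)$.

A time step has two stages. First the sites collide independently, and primes denote the outgoing state. We call a rule *admissible* if it

- conserves mass and momentum;
- is doubly stochastic, which is semi-detailed balance;
- is invariant under $\mathcal G$ and under relabeling the layers in each direction.

Next the whole bit-field $a$ is translated by the first three components of $\mathbf c_a$, plus a *jitter* $\xi_a$. Each of the three components of $\xi_a$ equals $+1$ or $-1$ with probability $\varepsilon/2$ each, and is $0$ otherwise, where $0<\varepsilon\le\frac12$. The jitters are independent for different components, channels and times, but are common to all sites. Such uniform shifts are the native data movement of CAM-8. Both stages conserve mass and momentum and preserve the equilibrium.

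We define the viscosity by the decay of a shear wave, which is how it is measured in [6]. Let $\mathbf e$ and $\hat{\mathbf k}$ be orthonormal vectors in $\mathbb R^3$, and let $j=\sum_a(\mathbf e\cdot\mathbf c_a)(\eta_a-d)$. In linear response, the relative amplitude of the wave after $t$ steps is

$$\frac1{12N\chi}\sum_{\mathbf x}\cos(k\hat{\mathbf k}\cdot\mathbf x)\,E[j_t(\mathbf x)j_0(0)]=1-\nu_t\,t\,k^2+O(k^4).\tag{1}$$

The sum is finite, so this defines $\nu_t$ exactly. The Green–Kubo viscosity is its long-time value. We bound both $\nu_-=\liminf_t\nu_t$ and $\nu_+=\limsup_t\nu_t$.

### C. The collision operator

Give the counts the weight $p(n)=\prod_i\binom N{n_i}$, which vanishes unless $0\le n_i\le N$ for all $i$. A *mirror move* along a stress vector $v$ keeps $n$ on the line $n+\mathbb Zv$. We label the points of this line by $X=v\cdot n/8$, which has unit spacing, and write $p(X)$ for their weights. The move has three steps.

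1. Set $Y=X+W$, where $W=U_1+U_2$ and the $U$'s are independent and uniform on $(-\frac12,\frac12)$.
2. Let $F$ be the distribution function whose density is proportional to $\sum_Xp(X)(1-|y-X|)_+$. Define $Y'$ by $F(Y')=1-F(Y)$.
3. Choose $X'$ with probability proportional to $p(X')(1-|Y'-X'|)_+$.

Step 2 is the reflection of [9]. The triangular smoothing in steps 1 and 3 will let us control the conditional mean of the error.

In equilibrium, step 2 is a measure-preserving involution, and step 3 samples the conditional law of $X$ given $Y$. The pair $(X,X')$ is therefore exchangeable, so the move obeys detailed balance for $p$.

A *ghost move* resamples $n$ on the line $n+\mathbb Zw$ with probabilities proportional to $p$.

The full *mirror rule* is as follows.

1. Apply a uniformly random isometry, chosen independently at each site.
2. Perform the nine mirror moves and ten ghost moves in uniformly random order.
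3. Undo the isometry.
4. Distribute the $n_i'$ particles of each direction uniformly among the layers.

Each order is as likely as its reverse. The transition matrix on bits is thus symmetric, and the rule is admissible. It does not depend on $d$.

The ghost moves remove spurious linear invariants. By step 4, such an invariant has the form $h\cdot n$. The rule is an average of products of contractions, and each ghost move, which is a projection, comes last in some order. The invariant is therefore fixed by each ghost move, so $h\cdot w=0$. Theorem 1 below excludes a stress component of $h$ for large $N$, which leaves only mass and momentum.

### D. Memory usage and implementation

Because of step 4, the counts form a Markov chain by themselves. Propagation splits each count hypergeometrically among the layers that share a jitter. A site thus needs to store only $24\lceil\log_2(N+1)\rceil$ bits between time steps. In real arithmetic a move takes $O(N)$ operations, since the weights along a line obey the recursion (5) below.

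Finite precision need not spoil detailed balance. One may round the off-diagonal entries of the symmetric transition matrix down to multiples of $2^{-m}$ and return the remainder to the diagonal. The resulting rule is admissible, and for large $m$ it is as close to the original as desired. It is a Boolean function of the site and $m$ random bits, so it can be evaluated by a sequence of 16-bit lookups. We have not tried to make this sequence short.

## III. Optimization of the viscosity

Take $\sigma=h\cdot n$ with $0\ne h\in\mathcal S$. For an admissible rule, the symmetry argument of Section II A gives

$$E[\sigma'\mid\eta]=\lambda\sigma+r.\tag{2}$$

Here $\lambda$ is independent of $h$, and $r$ is orthogonal to constants and to all linear functions of the bits. Put

$$\mu=\frac{1+\lambda}2=\frac{\|\sigma+\sigma'\|^2}{4\|\sigma\|^2},\qquad \nu_B=\frac{\mu}{6(1-\mu)},\qquad \nu_*=\frac{\|r\|^2}{24(1-\mu)^2\|\sigma\|^2}.\tag{3}$$

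The quantity $\nu_B$ is Hénon's Boltzmann viscosity, without jitter. The quantity $\nu_*$ measures the nonlinear term that the Boltzmann approximation discards, and it too is independent of $h$.

**Theorem 1.**

(a) *Every admissible rule has $\nu_B\ge(1-\theta^{24N})/(864N\chi)$. At half filling this bound is $1/(216N)$.*

(b) *For large $N$, the mirror rule has*

$$\nu_B=\frac{1+O(\theta^2+1/N)}{9N\chi},\qquad \nu_*=O(\kappa^2).$$

(c) *If $d=\frac12$ and $N\ge1000$, the mirror rule has $\nu_B\le0.55/N$ and $\nu_*\le70/N^2$.*

### A. The lower bound

Let $P$ be the orthogonal projection onto $\mathcal S$. Summing the expression for $\mu$ over an orthonormal basis gives $\mu=E|P(n+n')|^2/(36N\chi)$.

For each of the twelve opposite pairs, let $m_q$ be the sum of $n+n'$ over that pair. Let $\bar m_q$ be the mean of these integers over the group containing $q$. Then

$$|P(n+n')|^2=\tfrac12\sum_q(m_q-\bar m_q)^2 .$$

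Suppose that the mass is odd, so that $\sum_qm_q\equiv2\pmod4$. Either some group has total $\equiv2\pmod 4$ and contributes at least $1$ to the sum of squares, or two groups have odd totals and contribute at least $\frac34$ each. In both cases $|P(n+n')|^2\ge\frac12$. The mass is odd with probability $(1-\theta^{24N})/2$, and $\nu_B\ge\mu/6$. This proves (a).

### B. Reduction to one move

Consider one mirror move applied in equilibrium. Write

$$D=X+X',\qquad V=\|X\|^2=N\chi/8 .$$

For the moment omit the isometry from the full rule. Since $v$ is orthogonal to the other eighteen move vectors, $v\cdot n$ changes only during its own move. The state entering that move has the equilibrium law. Thus, for $\sigma=v\cdot n/8$, the sum $\sigma+\sigma'$ has the law of $D$. Its conditional mean given the input state is a conditional average of $E[D\mid n]$, and so has no larger norm.

Both $\|\sigma+\sigma'\|^2$ and $\|E[\sigma+\sigma'\mid\eta]\|^2$ are quadratic forms on $\mathcal S$. Averaging either over $\mathcal G$ gives a multiple of the squared norm, determined by its mean on the nine vectors $v$. For the rule with its random isometry, this average equals the first form and, by convexity, bounds the second. Since $r$ is orthogonal to $\sigma$, we obtain

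$$\mu=\frac{\|D\|^2}{4V},\qquad \frac{\|r\|^2}{\|\sigma\|^2}\le\frac{\|E[D\mid n]\|^2}{V}.\tag{4}$$

### C. The error of a mirror move

We estimate $D$ by a Stein-type integration by parts, in the spirit of [15]. Conditioning on $Y$ always includes conditioning on the line.

*Moments.* Define

$$b_\pm(n)=\prod_{v_i=\pm1}\frac{N-n_i}{N(1-d)}\prod_{v_i=\mp1}\frac{n_i}{Nd}.$$

The ratio of successive binomial coefficients gives

$$p(n)\,b_+(n)=p(n+v)\,b_-(n+v),\tag{5}$$

and this also holds at the ends of a line. By independence of the counts,

$$Eb_\pm=1,\qquad Eb_\pm^2=\Big[\Big(1+\frac1N\Big)^2+\frac{\theta^2}{N\chi}\Big]^4,\qquad Eb_+b_-=\Big(1-\frac1N\Big)^8.$$

Expand in the centered counts $n_i-Nd$. The linear part of $V(b_--b_+)$ is exactly $X$, and the remaining terms are orthogonal to $X$. We therefore write

$$V(b_--b_+)=X+\gamma,\qquad G=V\big[\tfrac12(b_++b_-)-1\big].$$

The moments above give

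$$\begin{aligned}\|\gamma\|^2&=2V^2(Eb_+^2-Eb_+b_-)-V=\tfrac3{16}\theta^2+O(1/N),\\ \|G\|^2&=V^2\big[\tfrac12(Eb_+^2+Eb_+b_-)-1\big]=O(\theta^2N+1).\end{aligned}\tag{6}$$

*The smoothing noise.* For a polynomial $K(n)$, put $H=K(n)(1-b_+)$ when $W>0$, and $H=b_-K(n-v)-K(n)$ when $W<0$. We claim that

$$E[WK\mid Y]=E[\,|W|H\mid Y].$$

To check this, let $Y=X_0+\alpha$ with $0<\alpha<1$. Given $Y$, the value of $X$ is $X_0$ or $X_0+1$, with weights $p_0(1-\alpha)$ and $p_1\alpha$. The corresponding values of $W$ are $\alpha$ and $\alpha-1$. By (5), both sides of the claim, multiplied by the total weight, equal $\alpha(1-\alpha)(p_0K_0-p_1K_1)$.

The variable $W$ is symmetric, is independent of $n$, and has variance $\frac16$. Writing $\omega(Y)=E[W\mid Y]$ and taking $K=1$ and $K=X$, we find

$$\begin{aligned}\|\omega\|^2&\le\tfrac16(Eb_+^2-1)=O(1/N),\\ \|E[WX\mid Y]\|^2&\le\tfrac1{12}\big(\|X(1-b_+)\|^2+\|X(b_--1)-b_-\|^2\big)=O(1).\end{aligned}\tag{7}$$

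The last estimate is Hölder's inequality, since the $L^4$ norms of $X$ and $b_\pm-1$ are $O(N^{1/2})$ and $O(N^{-1/2})$.

*Integration by parts.* Regard

$$p(X)\big[(\tfrac12+U_1)b_++(\tfrac12-U_1)b_-\big]$$

as a function of $X+U_1$. By (5) it is continuous and vanishes at both ends of the line. Its slope is $p(b_+-b_-)$. For absolutely continuous $f$, integrating by parts and then averaging over $U_2$ gives

$$E[(X+\gamma)f(Y)]=E\Big[\tau(Y)\frac{df}{dy}(Y)\Big],\tag{8}$$

where

$$\tau=V\,E\big[(\tfrac12+U_1)b_++(\tfrac12-U_1)b_-\,\big|\,Y\big]\ge0 .$$

Since $E[U_1\mid W]=W/2$, we have $\tau-V=E[G-\tfrac12WX-U_1\gamma\mid Y]$. Therefore

$$\|\tau-V\|\le\|G\|+\tfrac12\|E[WX\mid Y]\|+\frac{\|\gamma\|}{\sqrt{12}}=O(|\theta|\sqrt N+1).\tag{9}$$

*The reflection.* Put $\Delta=Y+Y'$ and $\rho=-dY'/dY>0$. On each line the map $Y\mapsto Y'$ is monotone, continuous up to the endpoints and continuously differentiable inside. Hence (8) applies to $f=\Delta$.

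The map preserves the law of $Y$ and sends $\rho$ to $1/\rho$. With $\tau'=\tau(Y')$, the inequality of arithmetic and geometric means gives

$$E[(X+\gamma)\Delta]=\tfrac12E\big[\tau+\tau'-\tau\rho-\tau'/\rho\big]\le\tfrac12\|\sqrt\tau-\sqrt{\tau'}\|^2\le\frac{2\|\tau-V\|^2}{V}.$$

In the last step we used $|\sqrt\tau-\sqrt V|\le|\tau-V|/\sqrt V$.

By symmetry $E[Y\Delta]=\frac12\|\Delta\|^2$. Also $Y=(X+\gamma)+W-\gamma$ and $E[W\Delta]=E[\omega\Delta]$. It follows that

$$\|\Delta\|^2\le2(\|\omega\|+\|\gamma\|)\,\|\Delta\|+\frac{4\|\tau-V\|^2}{V}.\tag{10}$$

By (6), (7) and (9), $\|\Delta\|=O(|\theta|+N^{-1/2})$.

Finally, $D=\Delta-W-W'$ with $W'=Y'-X'$. Given $Y$, the variables $W$ and $W'$ are independent, with means $\omega(Y)$ and $\omega(Y')$. Thus

$$\|D\|^2=\|\Delta-\omega(Y)-\omega(Y')\|^2+\tfrac13-2\|\omega\|^2 .$$

Since $E[W\mid n]=0$, we also have $E[D\mid n]=E[\Delta-\omega(Y')\mid n]$. Hence

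$$\big|\|D\|^2-\tfrac13\big|\le(\|\Delta\|+2\|\omega\|)^2,\qquad \|E[D\mid n]\|\le\|\Delta\|+\|\omega\|.\tag{11}$$

Inserting (11) into (4) and (3) proves (b).

### D. Constants at half filling

Let $d=\frac12$ and $u=1/N\le10^{-3}$. The eight variables $\zeta_i=v_i(2n_i/N-1)$ are independent and symmetric, with $E\zeta_i^2=u$ and $E\zeta_i^4\le3u^2$. In terms of them,

$$b_\pm=\prod_i(1\mp\zeta_i),\qquad X=\frac1{16u}\sum_i\zeta_i,\qquad V=\frac1{32u}.$$

Equations (6) and (7) give $\|\gamma\|\le0.47\sqrt u$, $\|G\|\le0.166$ and $\|\omega\|\le1.16\sqrt u$. Multiplying out the products gives

$$\|X(b_\pm-1)\|^2\le\frac{8u(1+3u)(1+u)^7+224u^2(1+u)^6-8u-112u^2}{256u^2}\le0.76 .$$

From $E[Xb_-]=\frac12$ and $E[Xb_-^2]=(1+u)^7$ we get

$$\|X(b_--1)-b_-\|^2=\|X(b_--1)\|^2+1-(1+u)^7(1-u)\le0.76 .$$

Then (9) gives $\|\tau-V\|\le0.35$, and (10) gives $\|\Delta\|\le6\sqrt u$. By (11),

$$\|D\|^2\le\tfrac13+70u,\qquad \|E[D\mid n]\|^2\le52u .$$

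So (4) yields $\mu\le3.23u$ and $\|r\|^2/\|\sigma\|^2\le1664u^2$. Part (c) follows from (3). ∎

## IV. The viscosity with correlations

The next estimate holds for every admissible rule, including Boolean rules with $N=1$. The idea of using transient stirring to control terms of degree two and higher is taken from [13,16].

**Theorem 2.** *Let an admissible rule have $\lambda<1$, and put $\Gamma=1+0.127/\varepsilon$. For all $t\ge1$ and all orientations of the shear wave,*

$$\Big|\sqrt{\nu_t}-\sqrt{\nu_B-\nu_*+\varepsilon/2}\,\Big|\le2\sqrt{\Gamma\nu_*}+\frac{2|\lambda|}{(1-\lambda)\sqrt{6t}} .$$

### A. Decomposition of the momentum flux

Given the jitters, every field $f(\mathbf x)$ used below is translation invariant in law, has zero mean and has a finite correlation range. Write

$$[f]_k^2=\sum_{\mathbf x}e^{-ik\hat{\mathbf k}\cdot\mathbf x}\,E\big[f(\mathbf x)\overline{f(0)}\big]$$

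for the mean square of its Fourier mode per unit volume. This is a seminorm, in which a translation by $\mathbf y$ is equivalent to multiplication by $e^{-ik\hat{\mathbf k}\cdot\mathbf y}$. Conditioning on the jitters shows that this remains true for the random translations.

Collisions conserve $j$, so $j_t-j_0$ is equivalent to

$$\sum_{s<t}\sum_a(\mathbf e\cdot\mathbf c_a)\big(e^{-ik\hat{\mathbf k}\cdot(\mathbf c_a+\xi_{a,s})}-1\big)(\eta'_{a,s}-d).$$

On the other hand, (1) says that $[j_t-j_0]_k^2=24N\chi\,\nu_t\,t\,k^2+O(k^4)$. Comparing the terms of order $k^2$ gives

$$\nu_t=\frac1{24N\chi\,t}\Big[\sum_{s<t}(\sigma'_s+Z_s)\Big]_0^2,\tag{12}$$

where

$$\sigma=\sum_i(\mathbf e\cdot\mathbf c_i)(\hat{\mathbf k}\cdot\mathbf c_i)\,n_i,\qquad Z_s=\sum_a(\mathbf e\cdot\mathbf c_a)(\hat{\mathbf k}\cdot\xi_{a,s})(\eta'_{a,s}-d).$$

This $\sigma$ is a stress variable, with $\|\sigma\|^2=4N\chi$.

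By (2), $\sigma_s'=\lambda\sigma_s+r_s+M_s$, where $M_s$ has zero mean given the past. At $k=0$ propagation does not change the stress, so $\sigma_{s+1}$ is equivalent to $\sigma'_s$. Summing over $s$, the flux in (12) is equivalent to

$$\sum_{s<t}\Big(\frac{M_s}{1-\lambda}+Z_s\Big)+\frac1{1-\lambda}\sum_{s<t}r_s+\frac{\lambda}{1-\lambda}(\sigma_0-\sigma_t).\tag{13}$$

The $M_s$ and $Z_s$ are successive martingale differences, so they are mutually orthogonal. Their sizes are

$$[M_s]_0^2=(1-\lambda^2)\|\sigma\|^2-\|r\|^2,\qquad [Z_s]_0^2=12N\chi\varepsilon .$$

In the normalization of (12), the first term of (13) therefore has square exactly $\nu_B-\nu_*+\varepsilon/2$. The last term has norm at most $2|\lambda|/((1-\lambda)\sqrt{6t})$.

By the triangle inequality and (3), Theorem 2 will follow from

$$\Big[\sum_{s<t}r_s\Big]_0^2\le4\Gamma\,t\,\|r\|^2.\tag{14}$$

### B. The correlated term

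Let $\mathcal H$ be the complex Hilbert space obtained from local mean-zero functions with the inner product $\langle f,g\rangle=\sum_{\mathbf x}E[\overline{f(0)}g(\mathbf x)]$. Write $|f|$ for its norm, so that $|r|=\|r\|$. An orthonormal basis consists of the finite nonempty products of distinct variables $(\eta_a(\mathbf x)-d)/\sqrt\chi$, taken modulo common translation.

The operator $T$ for one time step is the product of three operators:

- the collision, which is a contraction on $\mathcal H$, as one sees by applying it to sums over large boxes;
- deterministic propagation, which is unitary;
- the average $J$ over the jitters, which is a self-adjoint contraction and acts on the observable first.

Hence $|Tf|\le|Jf|$.

The function $r$ is a combination of products of at least two different channels at one site. Under $J^{2m}$, the factors of such a product perform independent random walks of $2m$ steps. The result is orthogonal to every single-site product unless all these walks end at the same place, in which case it is the original product. That event is no more likely than the coincidence of two walks.

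One step has characteristic function $\phi(\mathbf q)=\prod_{\alpha=1}^3[1-\varepsilon(1-\cos q_\alpha)]$. Therefore

$$\sum_{m\ge0}\langle r,J^{2m}r\rangle\le\|r\|^2\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3}\,\frac1{1-\phi^4}.$$

We have $0\le\phi\le\exp[-\varepsilon\sum_\alpha(1-\cos q_\alpha)]$ and $(1-e^{-y})^{-1}\le1+1/y$. Watson's integral [17] is

$$\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3}\,\frac1{\sum_\alpha(1-\cos q_\alpha)}=0.50546\ldots$$

The sum over $m$ is thus at most $(1+0.506/4\varepsilon)\|r\|^2\le\Gamma\|r\|^2$. The spectral theorem for $J$ and the Cauchy–Schwarz inequality now give, for every $f\in\mathcal H$,

$$|\langle r,f\rangle|^2\le\Gamma\|r\|^2\big(|f|^2-|Jf|^2\big).\tag{15}$$

For complex $z$ with $|z|<1$, put $f=(1-zT)^{-1}r$ and $a_s=\langle r,T^sr\rangle$. Then

$$\Lambda(z):=a_0+2\,\mathrm{Re}\sum_{s\ge1}a_sz^s=2\,\mathrm{Re}\langle r,f\rangle-|r|^2=|f|^2-|zTf|^2\ge|f|^2-|Jf|^2 .$$

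Combining this with (15) gives

$$\Lambda\le2|\langle r,f\rangle|\le2\|r\|\sqrt{\Gamma\Lambda}.$$

So $\Lambda(z)\le4\Gamma\|r\|^2$ throughout the disk.

Average this inequality around a circle centered at $0$ against the Fejér kernel of order $t$, which is nonnegative and has mean one. Letting the radius tend to one yields

$$a_0+2\sum_{s=1}^{t-1}\Big(1-\frac st\Big)a_s\le4\Gamma\|r\|^2 .$$

By stationarity, the left side equals $t^{-1}[\sum_{s<t}r_s]_0^2$. This proves (14), and with it Theorem 2. ∎

### C. Application to the mirror rule

**Theorem 3.** *Use the mirror rule, with any orientation of the shear wave.*

(a) *If $d=\frac12$, $N\ge1000$ and $\varepsilon=16/N$, then*

$$\frac1N\le\nu_-\le\nu_+\le\frac{21}N .$$

(b) *For $d$ in a compact subset of $(0,1)$, there are constants $L,L'>0$ such that, for all large $N$, the choice $\varepsilon=L\kappa$ gives*

$$\frac{L\kappa}8\le\nu_-\le\nu_+\le L'\kappa,\qquad \kappa=\frac{|1-2d|}{\sqrt N}+\frac1N .$$

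*Proof.* Note that $\nu_*\le\nu_B$, because $[M_s]_0^2\ge0$.

In case (a), $\Gamma\le0.009N$. Theorem 1(c) then gives

$$2\sqrt{\Gamma\nu_*}\le\frac{1.59}{\sqrt N},\qquad \frac8N\le\nu_B-\nu_*+\frac\varepsilon2\le\frac{8.55}N .$$

The claim follows from Theorem 2, since $(\sqrt8-1.59)^2>1$ and $(\sqrt{8.55}+1.59)^2<21$.

In case (b), Theorem 1(b) gives $\nu_B=O(\kappa)$ and $\Gamma\nu_*=O(\kappa^2+\kappa/L)$. Choose $L$ large, and then $N$ large, so that $\varepsilon\le\frac12$ and $4\Gamma\nu_*\le\varepsilon/8$. Theorem 2 then gives both bounds. ∎

For $N=2^{16}-1$ each count fills one 16-bit word, and part (a) gives $\nu_+\le3.3\times10^{-4}$. This is nearly 300 times smaller than the value found in [6] at the same filling. It is also below both one-dimensional values quoted above from [9], although those were obtained with fewer particles per site.

The local equilibria of our gas are products of $N$ Fermi–Dirac layers. The sound speed $c_s=1/\sqrt2$ and the inertial factor $g=\frac23(1-2d)/(1-d)$ are therefore those of the Boolean gas [2,6]. At any fixed $d<\frac12$, the Reynolds coefficient $c_sg/\nu$, evaluated with the exact viscosity, grows like $\sqrt N$.

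## V. Conclusion

We have shown that exclusion, exact conservation and detailed balance impose no positive lower limit on the shear viscosity of a three-dimensional lattice gas. Nine one-dimensional reflections reverse the stress up to a rounding error, and a parity argument shows that the resulting Boltzmann viscosity has the optimal order. A weak jitter of the bit-fields then controls the correlations for all times. At half filling, the density used for Stokes flow, the exact viscosity keeps the order $1/N$. It therefore falls exponentially with the number of bits stored per direction.

Several questions remain open. Our viscosity is the linear-response coefficient, with $k\to0$ taken before $t\to\infty$. We have not proved that $\nu_-=\nu_+$, nor derived the nonlinear hydrodynamic equations. The lower bound valid for all rules concerns only $\nu_B$. Away from half filling, mode-coupling arguments [18] suggest that thermal fluctuations prevent the order $1/N$, but we do not know whether $N^{-1/2}$ is optimal. Finally, the speed of the rule on table-lookup hardware has yet to be assessed.
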